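\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Lax conjecture for hyperbolic curves with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hyperbolic ternary form of degree $d$ has a definite real
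symmetric determinantal representation of size $d$ in which any given compact
group of its symmetries acts by orthogonal conjugation. This solves the problem
of Chien--Nakazato and Pasley Simon--Vinzant on cyclic weighted shift matrices
in every degree. We also determine, for each rotation invariant form, all block
sizes of the cyclic shifts which represent it.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

A real form $f(t,x,y)$ of degree $d$, monic in $t$, is called
\emph{hyperbolic} if its roots in $t$ are real for all real $x,y$. In 1958, Lax
\cite{Lax} conjectured that every such form is $\det(tI+xB_1+yB_2)$ for some
real symmetric $d\times d$ matrices $B_1,B_2$. Helton and Vinnikov proved this
by means of theta functions \cite{HV,LPR}. An algebraic proof was later given
by Hanselka \cite{Ha}, and elementary constructions are known when the matrices
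are only required to be Hermitian \cite{PV,GKVW}. The representation is far
from unique: a smooth curve of genus $g$ has $2^g$ classes of them \cite{PStV}.
The symmetries of $f$ permute these classes, so the theorem does not say
whether one representation displays all the symmetries. This question is of
interest for numerical ranges, which are, by Kippenhahn's theorem, the convex
sets dual to hyperbolic curves. We answer it in this paper, and we begin with
the form in which it was posed.

Put $u:=-(x+iy)/2$ and $v:=-(x-iy)/2$. To a complex $d\times d$ matrix $A$ one
associates the hyperbolic form
$$
  F_A(t,u,v):=\det(tI-uA^*-vA)\;.
$$
Fix $n\geq2$. We call $A$ a \emph{block cyclic weighted shift} of order $n$ if
\begin{equation}\label{eq:cws}
  A_{ij}=0\quad\text{unless}\quad i-j\equiv1\pmod n\;.
\end{equation}
(The transposed convention is used in \cite{PSV}; note that $F_{A^T}=F_A$.) For
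such a matrix, $F_A$ is invariant under the rotation of the $(x,y)$-plane by
$2\pi/n$, and also under $y\mapsto-y$ when $A$ is real. Chien and Nakazato
\cite{CN} asked for the converse when $d=n$, and they proved it for $n=3,4$.
Lentzos and Pasley \cite{LP} settled the case $d=n$ (see also \cite{Cr} for the
corresponding numerical ranges). The best result known to us is that of Pasley
Simon and Vinzant \cite{PSV}, who proved the converse when $n$ divides $d$.
They left the other degrees open, the obstacle being that for many $d$ every
invariant curve is singular. The pencils in their theorem are Hermitian, and in
general not real symmetric.

We remove both the condition on the degree and the need for Hermitian matrices.
Our first main result (see Theorem \ref{thm:main}) reads:
\begin{equation}\label{eq:main1}
\parbox{0.84\textwidth}{\itshape Every hyperbolic form of degree $d$ equals
$\det(tI+xB_1+yB_2)$ for a real symmetric pencil of size $d$ on which all
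elements of $O(2)$ that preserve the form act by orthogonal conjugation.}
\end{equation}
The proof shows that every invariant form, in every degree, comes from a block
cyclic weighted shift, which is real in the dihedral case and which is moreover
persymmetric and Hessenberg (Corollary \ref{cor:cws}). As a consequence, a
rotation invariant numerical range of a $d\times d$ matrix is that of a block
cyclic weighted shift of size at most $d$ (Corollary \ref{cor:nr}). The bound
in \cite[Theorem 7.1]{PSV} is $n\lceil d/n\rceil$.

The pattern \eqref{eq:cws} is only one of many ways in which a rotation can
act. Let $\alpha=(\alpha_i)_{i\in\Z/n\Z}$ be non-negative integers with sum
$d$. We say that $A$ is \emph{of type $\alpha$} if there is an orthogonal
decomposition $\C^d=\bigoplus_i V_i$ with $\dim V_i=\alpha_i$ and
$AV_i\subset V_{i+1}$. We attach to $\alpha$ an explicit set of monomials,
called $\alpha$-admissible, which is defined by packing dominoes on a cycle
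(Definition \ref{def:adm}). Our second main result (see Theorem
\ref{thm:types}) solves the inverse problem for all types:
\begin{equation}\label{eq:main2}
\parbox{0.84\textwidth}{\itshape A hyperbolic form equals $F_A$ for a matrix
$A$ of type $\alpha$ if and only if all of its monomials are
$\alpha$-admissible.}
\end{equation}
In both results the curve may be singular, reducible or non-reduced.

In Section 2 we attach to each strictly hyperbolic form a canonical
representation, which is compatible with $O(2)$. Section 3 is local: it shows
that the existence of a graded lattice of a given type depends only on a Newton
polygon. In Section 4 we turn such a lattice into a Hermitian pencil. The
statements \eqref{eq:main1} and \eqref{eq:main2} are deduced in Section 5,
together with their consequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A canonical determinantal representation}
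%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on forms are written in the variables $t,u,v$, so that the real points
are the points $(t,z,\bar z)$ with $t\in\R$ and $z\in\C$. Let $\cH_d$ be the
set of hyperbolic forms of degree $d$. The form $f\in\cH_d$ is \emph{strictly
hyperbolic} if $f(t,z,\bar z)$ has $d$ distinct roots for all $z\neq0$. These
forms make up an open subset $\cH_d^\circ$ of the affine space of real forms of
degree $d$ that are monic in $t$. The group $O(2)$ is generated by the
rotations $z\mapsto\lambda z$, with $\lambda$ in the unit circle $\T$, and by
the reflection $z\mapsto\bar z$. For $g\in O(2)$ we define $f\circ g$ by
$(f\circ g)(t,z,\bar z):=f(t,gz,\overline{gz})$.

Rows and columns are numbered from $0$ to $d-1$, and $J$ is the matrix with
ones on the antidiagonal and zeros elsewhere. We denote by $\cP_d$ the closed
set of persymmetric Hessenberg matrices with non-negative subdiagonal,
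$$
  \cP_d:=\{A \mid A^T=JAJ,\ \ A_{ij}=0\text{ for }i>j+1,\ \ A_{j+1,j}\geq0\}\;,
$$
and we write $L_A(z):=zA^*+\bar zA$. Finally, we define a homomorphism
$\rho:O(2)\to U(d)/\{\pm I\}$ by
\begin{equation}\label{eq:rho}
  \rho(z\mapsto\mu^2z):=\pm\diag(\mu^{d-1},\mu^{d-3},\dots,\mu^{1-d})\;,\qquad
  \rho(z\mapsto\bar z):=\pm J\;.
\end{equation}

\begin{thm}\label{thm:can}
There is a real analytic map $f\mapsto A(f)$ from $\cH_d^\circ$ to $\cP_d$ such
that $F_{A(f)}=f$ and
\begin{equation}\label{eq:equiv}
  L_{A(f\circ g)}(z)=\rho(g)^{-1}L_{A(f)}(gz)\,\rho(g)
\end{equation}
for all $f\in\cH_d^\circ$, $g\in O(2)$ and $z\in\C$.
\end{thm}

\begin{remark}\label{rem:can}\ 
\begin{enumerate}
\item It suffices to check \eqref{eq:equiv} on generators. Put
$D_\lambda:=\diag(1,\lambda,\dots,\lambda^{d-1})$. For the rotation by
$\lambda$ and for the reflection, \eqref{eq:equiv} means respectively
\begin{equation}\label{eq:gens}
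  A(f\circ g)=\lambda^{-1}D_\lambda A(f)D_\lambda^{-1}\;,\qquad
  A(f\circ g)=\overline{A(f)}\;.
\end{equation}
For the second formula one uses that $A(f)$ is persymmetric.
\item The idea of conjugating a companion matrix by a spectral factor is due to
Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW}, who
factor a polynomial matrix and obtain Hermitian pencils. The bilinear form $B$
below is the classical scaled trace form, which is also the starting point of
\cite{Ha}. We factor a non-polynomial metric $H$, the absolute value of $B$.
This choice is what makes the pencil symmetric.
\end{enumerate}
\end{remark}

\subsection{Lemmas on spectral factorization}
Let $\cW$ be the Banach algebra of $d\times d$ matrix functions on $\T$ with
absolutely convergent Fourier series. Let $\cW_+$ be the subalgebra of those of
the form $\sum_{k\geq0}X_ku^k$. Its elements extend holomorphically to the unit
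disk.

\begin{lemma}\label{lem:const}
If $S$ and $S^{-1}$ belong to $\cW_+$ and $S$ is unitary on $\T$, then $S$ is
constant.
\end{lemma}
\begin{proof}
The function $S^{-1}=S^*$ has neither negative nor positive Fourier modes.
\end{proof}

\begin{lemma}\label{lem:fact}
Let $H\in\cW$ be positive definite at each point of $\T$. There is a unique
invertible element $Q$ of $\cW_+$ such that $H=Q^*Q$ on $\T$ and $Q(0)$ is
upper triangular with positive diagonal. The map $H\mapsto Q$ is real analytic.
\end{lemma}
\begin{proof}
The existence of a factorization $H=Q^*Q$ with $Q^{\pm1}\in\cW_+$ is a theorem
of Gohberg and Krein \cite{GK}. The normalization is achieved by multiplying
$Q$ on the left by a constant unitary matrix. If $Q_1,Q_2$ are two normalized
factors, then $Q_1Q_2^{-1}$ is constant by Lemma \ref{lem:const}. It is unitary
and triangular with positive diagonal, hence equal to $I$.

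Let $\mathcal X$ be the real Banach algebra of all $X\in\cW_+$ for which $X(0)$
is upper triangular with real diagonal. The derivative of $Q\mapsto Q^*Q$ sends
$X\in\mathcal X$ to $Q^*(Y+Y^*)Q$, where $Y=XQ^{-1}\in\mathcal X$. The map
$Y\mapsto Y+Y^*$ is an isomorphism from $\mathcal X$ onto the space of
Hermitian elements of $\cW$. The last claim therefore follows from the analytic
inverse function theorem and uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:can}}
Let $f\in\cH_d^\circ$. Put $q(t,u):=f(t,u,1)$ and $q':=\partial q/\partial t$.
Let $C(u)$ be the matrix of multiplication by $t$ modulo $q$ in the basis
$1,t,\dots,t^{d-1}$. It is a Hessenberg matrix, polynomial in $u$, with ones on
the subdiagonal.

For $u=z^2\in\T$ we have $q(zt,u)=z^df(t,z,\bar z)$. Hence the roots
$\tau_0,\dots,\tau_{d-1}$ of $q(\cdot,u)$ are distinct and lie on the line
$z\R$, so that $\tau_k=u\bar\tau_k$. Put $T:=\diag(\tau_0,\dots,\tau_{d-1})$
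and define an invertible matrix $X$ by
$X_{kj}:=q'(\tau_k,u)^{-1/2}\tau_k^j$, with any choice of square roots. Then
$XC=TX$. The matrices $B:=X^TX$ and $H:=X^*X$ do not depend on the choices
made, since
\begin{equation}\label{eq:BH}
  B_{ij}(u)=\sum_k\frac{\tau_k^{i+j}}{q'(\tau_k,u)}\;,\qquad
  H_{ij}(u)=\sum_k\frac{\bar\tau_k^{\,i}\,\tau_k^j}{|q'(\tau_k,u)|}\;.
\end{equation}
By Lagrange interpolation, $B_{ij}$ is the coefficient of $t^{d-1}$ in the
remainder of $t^{i+j}$ modulo $q$. It is therefore a polynomial in $u$, which
is $0$ for $i+j<d-1$ and $1$ for $i+j=d-1$. In particular $\det B=\pm1$, so
$B^{\pm1}\in\cW_+$.

The matrix $H$ is positive definite and real analytic in
$(f,u)\in\cH_d^\circ\times\T$. Locally in $f$, it extends holomorphically to
the product of a complex neighbourhood of $f$ and an annulus. Thus $f\mapsto H$
is a real analytic map to $\cW$. Let $H=Q^*Q$ be the factorization of Lemma
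\ref{lem:fact}, and set
$$
  N:=QCQ^{-1}\;,\qquad S:=(Q^{-1})^TBQ^{-1}\;,\qquad A=A(f):=N(0)\;.
$$
Then $A$ is real analytic in $f$, and $N,S,S^{-1}\in\cW_+$. At each point of
$\T$ the matrix $U:=XQ^{-1}$ is unitary, and
\begin{equation}\label{eq:U}
  N=U^{-1}TU\;,\qquad S=U^TU\;,\qquad SN=U^TTU\;.
\end{equation}

The first formula gives $N=uN^*$ on $\T$. Comparing Fourier coefficients, we
find $N=A+uA^*$. Hence $\det(tI-uA^*-A)=q(t,u)$, and $F_A=f$ by homogeneity.

By the second formula and Lemma \ref{lem:const}, $S$ is a constant unitary
matrix. We compute it at $u=0$. Since $Q(0)^{-1}$ is upper triangular with
positive diagonal, $S_{ij}$ is zero for $i+j<d-1$ and positive for $i+j=d-1$.
So $SJ$ is a unitary triangular matrix with positive diagonal, and $S=J$. By
the third formula $JA$ is symmetric, that is, $A^T=JAJ$. Moreover,
$A=Q(0)C(0)Q(0)^{-1}$ is Hessenberg with positive subdiagonal. This shows that
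$A\in\cP_d$.

It remains to prove \eqref{eq:gens}. We mark the objects attached to $f\circ g$
with a tilde. If $g$ is the rotation by $\lambda$, then
$\tilde q(t,u)=\lambda^{-d}q(\lambda t,\lambda^2u)$, whose roots are
$\lambda^{-1}\tau_k(\lambda^2u)$. Therefore
$$
  \tilde H(u)=D_\lambda H(\lambda^2u)D_\lambda^{-1}\;,\qquad
  \tilde C(0)=\lambda^{-1}D_\lambda C(0)D_\lambda^{-1}\;.
$$
By uniqueness, $\tilde Q(u)=D_\lambda Q(\lambda^2u)D_\lambda^{-1}$, and so
$\tilde A=\lambda^{-1}D_\lambda AD_\lambda^{-1}$. If $g$ is the reflection,
then $f\circ g=f(t,v,u)$ is obtained from $f(t,u,v)$ by conjugating its
coefficients, because $f$ is real at the real points. Hence
$\tilde H(u)=\overline{H(\bar u)}$ and $\tilde C(0)=\overline{C(0)}$. By
uniqueness, $\tilde Q(u)=\overline{Q(\bar u)}$, and so $\tilde A=\bar A$.
\qed

\subsection{Forms with multiple roots}

\begin{prop}\label{prop:limit}
For each $f\in\cH_d$ there is $A\in\cP_d$ such that $F_A=f$ and
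\begin{equation}\label{eq:inv}
  L_A(gz)=\rho(g)L_A(z)\rho(g)^{-1}
\end{equation}
for all $z\in\C$ and all $g\in O(2)$ with $f\circ g=f$.
\end{prop}
\begin{proof}
We use the invariant version of Nuij's smoothing given in \cite[\S 2]{PSV}. For
$s>0$ put $f_s:=(1-s^2uv\,\partial_t^2)^df$. For real $c\neq0$, the operator
$1+c\,\partial_t$ preserves real-rootedness, lowers the multiplicity of each
multiple root by one, and creates no new multiple root \cite{Nu}. Taking
$c=\pm s|z|$, we see that $f_s\in\cH_d^\circ$. Every symmetry of $f$ is a
symmetry of $f_s$, so $A(f_s)$ satisfies \eqref{eq:inv}. The norm of the
Hermitian matrix $L_{A(f_s)}(z)$ is the largest modulus of a root of
$f_s(t,z,\bar z)$. Hence $A(f_s)$ stays bounded as $s\to0$, and any limit point
has the required properties.
\end{proof}

\begin{cor}\label{cor:cws}
Let $d\geq1$ and $n\geq2$, and let $f\in\cH_d$ be invariant under the rotation
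by $2\pi/n$. Then $f=F_A$ for a block cyclic weighted shift $A\in\cP_d$ of
order $n$. If $f$ is also invariant under $y\mapsto-y$, then $A$ can be taken
real.
\end{cor}
\begin{proof}
Put $\omega:=e^{2\pi i/n}$. As in \eqref{eq:gens}, condition \eqref{eq:inv}
says that $A_{ij}=\omega^{i-j-1}A_{ij}$ for the rotation, and that $A=\bar A$
for the reflection.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graded lattices and Newton polygons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix $n\geq2$ and $\omega=e^{2\pi i/n}$. Let $\cO:=\C[[u]]$ and $K:=\C((u))$,
and let $\sigma$ be the automorphism of $K[t]$ given by $t\mapsto\omega t$,
$u\mapsto\omega^2u$. A monic polynomial $q\in\cO[t]$ of degree $d$ is called
\emph{graded} if $\sigma q=\omega^dq$. This means that $j\equiv2a\pmod n$ for
each of its monomials $t^{d-j}u^a$. For $f\in\cH_d$, the polynomial $f(t,u,1)$
is graded exactly when $f$ is invariant under the rotation by $2\pi/n$.

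A \emph{graded module} is a $K[t]$-module $E$, of finite dimension over $K$,
with a $\sigma$-semilinear automorphism, also written $\sigma$, such that
$\sigma^n=1$. Its characteristic polynomial is that of $t$. An element has
\emph{degree} $i\in\Z/n\Z$ if $\sigma$ multiplies it by $\omega^i$. A
\emph{graded lattice} in $E$ is the $\cO$-span $\Lambda$ of a $K$-basis, which
is required to be stable under $\sigma$ and $t$. Its \emph{type} is the vector
$(\alpha_i)_{i\in\Z/n\Z}$, where $\alpha_i$ is the dimension of the degree $i$
part of $\Lambda/u\Lambda$. By averaging and Nakayama's lemma, $\Lambda$ has a
basis consisting of $\alpha_i$ vectors of degree $i$ for each $i$. We write
$\e_i$ for the $i$-th unit vector of $\Z^{\Z/n\Z}$.

In such a basis, the matrix of $t$ is fixed by a substitution in $u$ twisted by
a diagonal matrix. This description of a cyclic symmetry of a spectral curve,
with the matrices sorted by the eigenvalues of the twist, is as in
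\cite[\S 3]{IVY}.

We say that $q$ \emph{admits the type} $\alpha$ if it is the characteristic
polynomial of a graded module which contains a graded lattice of type $\alpha$.
The \emph{Newton polygon} of $q=\sum_jc_jt^{d-j}$ is the largest convex
function $\nu_q:[0,d]\to[0,\infty]$ with $\nu_q(j)\leq\ord c_j$ for all $j$.
For an integer $j$, its value $\nu_q(j)$ is the sum of the $j$ smallest
valuations of the roots of $q$ in the field of Puiseux series.

\begin{thm}\label{thm:local}
Let $q_0,q\in\cO[t]$ be graded polynomials of the same degree with
$\nu_q\geq\nu_{q_0}$. If $q_0$ admits the type $\alpha$, then so does $q$.
\end{thm}

Statements of this kind, without the grading, describe the local image of the
parabolic Hitchin map in type $A$ (see \cite{BK}).

\subsection{Lemmas on cycles}
We shall use the following observation twice. If $\Lambda\subset E$ is a graded
lattice and $E'\subset E$ is a graded submodule, then $\Lambda\cap E'$ is
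saturated in $\Lambda$. So $\Lambda\cap E'$ and $\Lambda/(\Lambda\cap E')$ are
graded lattices in $E'$ and $E/E'$, and
\begin{equation}\label{eq:add}
  \operatorname{type}\Lambda=\operatorname{type}(\Lambda\cap E')
  +\operatorname{type}\big(\Lambda/(\Lambda\cap E')\big)\;.
\end{equation}

A \emph{cycle} of length $j\geq1$ consists of labels $\ell_r\in\Z/n\Z$ and
integers $k_r\geq0$, indexed by $r\in\Z/j\Z$, such that
$$
  \ell_r+1=\ell_{r+1}+2k_r\qquad\text{in }\Z/n\Z\;.
$$
Its \emph{cost} is $a:=\sum_rk_r$ and its \emph{type} is $\sum_r\e_{\ell_r}$.
Summing the relations gives $j\equiv2a\pmod n$.

\begin{lemma}\label{lem:extract}
Suppose that $q_0$ admits the type $\alpha$, and let $t^e$ be the largest power
of $t$ dividing $q_0$. There is a finite family of cycles $c$, with lengths
$j_c$ and costs $a_c$, such that $\sum_cj_c=\deg q_0-e$, the sum $\gamma$ of
their types satisfies $\gamma\leq\alpha$, and
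\begin{equation}\label{eq:P}
  P:=\prod_c\big(t^{j_c}-\theta_cu^{a_c}\big)
\end{equation}
satisfies $\nu_P\leq\nu_{q_0/t^e}$ for all choices of $\theta_c\in\C^*$.
\end{lemma}
\begin{proof}
Write $q_0=t^e\prod_\lambda q_\lambda$, where $q_\lambda$ collects the roots of
finite valuation $\lambda$. Each factor is graded, so its kernel on a graded
module is a graded submodule. By \eqref{eq:add}, there are graded lattices
$\Lambda_\lambda$, with characteristic polynomials $q_\lambda$, whose types
have sum at most $\alpha$.

Let $N$ be the matrix of $t$ in a basis of $\Lambda_\lambda$ whose $b$-th
vector has degree $\ell_b$. If $N_{b'b}\neq0$, then
$\ell_b+1=\ell_{b'}+2\ord N_{b'b}$. Since $\ord\det N=\lambda\deg q_\lambda$,
there is a permutation $\pi$ with
$\sum_b\ord N_{\pi(b)b}\leq\lambda\deg q_\lambda$. The orbits of $\pi$ are
cycles in the above sense. We take all of them, for all $\lambda$.

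A vertex of $\nu_{q_0/t^e}$ other than the origin has abscissa
$j=\sum_{\lambda\leq\lambda_0}\deg q_\lambda$ for some $\lambda_0$. The cycles
coming from $\lambda\leq\lambda_0$ provide $j$ roots of $P$, whose valuations
have sum at most
$\sum_{\lambda\leq\lambda_0}\lambda\deg q_\lambda=\nu_{q_0/t^e}(j)$. So the
inequality holds at the vertices. It holds between them because $\nu_P$ is
convex.
\end{proof}

\begin{lemma}\label{lem:one}
Consider a cycle of length $j$ and cost $a$. Let $p\in\cO[t]$ be a graded
polynomial of degree $j$ all of whose roots have valuation $a/j$. Then
$K[t]/(p)$ contains a graded lattice whose type is that of the cycle.
\end{lemma}
\begin{proof}
Put $s_r:=k_0+\dots+k_{r-1}$. The sequence $s_r-ra/j$ is periodic. We renumber
the cycle so that it starts at a minimum of this sequence, and then
$s_r\geq ra/j$ for all $r$. Since $t$ is invertible in $K[t]/(p)$, the elements
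$$
  e_r:=t^{\ell_0+r}u^{-s_r}\qquad(0\leq r<j)
$$
form a $K$-basis, where $\ell_0$ has been lifted to an integer. The degree of
$e_r$ is $\ell_0+r-2s_r=\ell_r$. We have $te_r=u^{k_r}e_{r+1}$ for $r<j-1$.
Writing $p=t^j+\sum_{r<j}p_rt^r$, we also have
$$
  te_{j-1}=-u^{k_{j-1}}\sum_{r<j}p_r\,u^{s_r-a}e_r\;.
$$
Here $\ord p_r\geq(j-r)a/j$, so $\ord(p_ru^{s_r-a})\geq s_r-ra/j\geq0$. The
$\cO$-span of the $e_r$ is therefore stable under $t$.
\end{proof}

\subsection{Lemmas on pencils of polynomials}
We consider a finite family of cycles of total type $\gamma$, and we define $P$
by \eqref{eq:P}. We choose the $\theta_c$ so that the roots of $P$, which are
monomials in a fractional power of $u$, are distinct. Let $p$ be a graded
polynomial of the same degree $d'$ as $P$, with $\nu_p\geq\nu_P$. We put
$p^{(s)}:=(1-s)P+sp$ for $s\in\C$.

\begin{lemma}\label{lem:generic}
For all but finitely many $s$, the module $K[t]/(p^{(s)})$ contains a graded
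lattice of type $\gamma$.
\end{lemma}
\begin{proof}
The coefficients of $p^{(s)}$ at the vertices of $\nu_P$, and the discriminants
of the polynomials formed by its terms along the edges of $\nu_P$, are
polynomials in $s$ which do not vanish at $s=0$. We take $s$ outside their
zeros. Then $p^{(s)}$ has Newton polygon $\nu_P$, and the leading terms
$\xi u^\lambda$ of its roots are pairwise distinct.

Fix a slope $\lambda$. The pairs $(j,a)\in\Z^2$ with $a=\lambda j$ and
$j\equiv2a\pmod n$ form an infinite cyclic group. Let $(j_0,a_0)$ be its
generator with $j_0>0$. A cycle with $a_c/j_c=\lambda$ has $j_c=N_cj_0$ for
some integer $N_c$. Since $p^{(s)}$ is graded, the coefficients $\xi$ which
belong to $\lambda$ are the solutions of $R(\xi^{j_0})=0$, where $R$ is a
polynomial with exactly $\sum_cN_c$ roots, all simple and non-zero. (The sum
runs over the cycles with $a_c/j_c=\lambda$.) We distribute the roots of $R$
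among these cycles, giving $N_c$ of them to $c$. Let $p_c$ be the monic
polynomial whose roots are those roots $\xi u^\lambda+\cdots$ of $p^{(s)}$ for
which $\xi^{j_0}$ has been given to $c$. It has degree $j_c$.

The monodromy around $u=0$ multiplies $\xi^{j_0}$ by $e^{2\pi ia_0}=1$, so
$p_c\in\cO[t]$. The map $\tau(u)\mapsto\omega^{-1}\tau(\omega^2u)$ permutes the
roots of $p^{(s)}$ and multiplies $\xi^{j_0}$ by $\omega^{2a_0-j_0}=1$, so
$p_c$ is graded. Doing this for all slopes, we write $p^{(s)}$ as a product of
pairwise coprime graded polynomials $p_c$. Then
$K[t]/(p^{(s)})\cong\bigoplus_cK[t]/(p_c)$ as graded modules, and Lemma
\ref{lem:one} applies to each summand.
\end{proof}

\begin{lemma}\label{lem:closed}
The module $K[t]/(p)$ contains a graded lattice of type $\gamma$.
\end{lemma}
\begin{proof}
We use the projectivity of bounded families of lattices, as in \cite{KL}.
Identify each $K[t]/(p^{(s)})$ with the space of polynomials of degree less
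than $d'$. The action of $\sigma$ does not depend on $s$, and $t$ acts by a
companion matrix $C_s$, which has entries in $\cO$ and is affine in $s$. Let
$\Lambda_0$ be the $\cO$-span of $1,\dots,t^{d'-1}$.

For $h\geq0$, the $\sigma$-stable $\cO$-modules $\Lambda$ with
$u^h\Lambda_0\subset\Lambda\subset u^{-h}\Lambda_0$ form a closed subvariety of
the union of the Grassmannians of $u^{-h}\Lambda_0/u^h\Lambda_0$. The type of
$\Lambda$ is locally constant on it. Indeed, the character of $\sigma$ on
$\Lambda/u^h\Lambda_0$ is locally constant, it determines the character on
$u\Lambda/u^{h+1}\Lambda_0$, and
$$
  [\Lambda/u\Lambda]=[\Lambda/u^h\Lambda_0]+[u^h\Lambda_0/u^{h+1}\Lambda_0]
  -[u\Lambda/u^{h+1}\Lambda_0]\;.
$$
So the modules of type $\gamma$ form a projective variety $Y_h$. The condition
$C_s\Lambda\subset\Lambda$ is Zariski closed in $\C\times Y_h$, hence its
projection $Z_h\subset\C$ is either finite or all of $\C$. By Lemma
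\ref{lem:generic}, the union of the $Z_h$ is uncountable. Therefore $Z_h=\C$
for some $h$, and in particular $1\in Z_h$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
We take $e$, $\gamma$ and the cycles from Lemma \ref{lem:extract}. Since
$\nu_q\geq\nu_{q_0}$, we have $q=t^ep$ with $p$ graded and
$\nu_p\geq\nu_{q_0/t^e}\geq\nu_P$. By Lemma \ref{lem:closed}, $p$ admits the
type $\gamma$. The polynomial $t^e$ admits the type $\alpha-\gamma$, as one
sees by letting $t$ act as zero. The direct sum shows that $q$ admits the type
$\alpha$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From lattices to Hermitian pencils}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that, for a hyperbolic form, there is no obstruction besides the
local one at $u=0$.

\begin{thm}\label{thm:global}
Let $f\in\cH_d$ be invariant under the rotation by $2\pi/n$. If $f(t,u,1)$
admits the type $\alpha$, then $f=F_A$ for a matrix $A$ of type $\alpha$.
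\end{thm}

Write $f=t^ef_0$, where $f_0\in\cH_{d'}$ is not divisible by $t$. We may
suppose that $d'\geq1$, since otherwise $A=0$ will do. By Corollary
\ref{cor:cws}, we have $f_0=F_{A_0}$ with $A_0$ as in \eqref{eq:cws}. We make
$E_0:=K^{d'}$ into a graded module by giving degree $j$ to the $j$-th basis
vector and by letting $t$ act as
$$
  M:=A_0+uA_0^*\;.
$$

\subsection{Comparison of graded modules}

\begin{lemma}\label{lem:compare}
The module $E_0$ contains a graded lattice of some type $\gamma\leq\alpha$.
\end{lemma}
\begin{proof}
Take a graded module with characteristic polynomial $f(t,u,1)$ and with a
graded lattice of type $\alpha$, and choose a maximal chain of graded
submodules in it. In each successive quotient, the kernel of $t$ and the socle
are stable under $\sigma$. So each quotient is a semisimple $K[t]$-module on
which $t$ is zero or invertible. Let $E_1$ be the direct sum of the quotients
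on which $t$ is invertible. It has characteristic polynomial $f_0(t,u,1)$, and
by \eqref{eq:add} it contains a graded lattice of some type $\gamma\leq\alpha$.

The module $E_0$ is also semisimple. Indeed, $M(z^2)=zL_{A_0}(z)$ is
diagonalizable for $z\in\T$. So the squarefree part of $f_0(t,u,1)$ annihilates
$M$ on $\T$, and hence identically. Being semisimple with the same
characteristic polynomial, $E_0$ and $E_1$ are isomorphic as modules over
$R:=K[t,t^{-1}]$.

We claim that they are isomorphic as graded modules. We have
$R=\bigoplus_{i=0}^{n-1}t^iR^\sigma$ and
$E_k=\bigoplus_{i=0}^{n-1}t^iE_k^\sigma$ for $k=0,1$, where the superscript
denotes invariants. Hence $(E_0^\sigma)^{\oplus n}\cong(E_1^\sigma)^{\oplus n}$
as $R^\sigma$-modules. These modules have finite dimension over
$\C((u^n))\subset R^\sigma$, so the Krull--Schmidt theorem gives
$E_0^\sigma\cong E_1^\sigma$. Since $E_k\cong R\otimes_{R^\sigma}E_k^\sigma$ as
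graded modules, the claim and the lemma follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
We apply the wandering subspace construction which underlies the Grassmannian
model of the loop group \cite[Chapter 8]{PS}. Equip $\C[u,u^{-1}]^{d'}$ with
the inner product of $L^2(\T,\C^{d'})$. Then $u$ and $\sigma$ are unitary, and
the adjoint of $M$ is $u^{-1}M$. Let $\Lambda$ be the lattice of Lemma
\ref{lem:compare}, let $\Gamma:=\Lambda\cap\C[u,u^{-1}]^{d'}$, and let $V$ be
the orthogonal complement of $u\Gamma$ in $\Gamma$.

For large $h$, both $\Gamma$ and $u\Gamma$ are orthogonal sums of
$u^h\C[u]^{d'}$ and a space of finite dimension. It follows that
$\Gamma=V\oplus u\Gamma$ and that $V\cong\Gamma/u\Gamma\cong\Lambda/u\Lambda$.
The space $V$ is stable under $\sigma$, so it is the orthogonal sum of its
parts $V_i$ of degree $i$, and $\dim V_i=\gamma_i$. We also obtain an
orthogonal decomposition
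$$
  \Gamma=V\oplus uV\oplus u^2\Gamma\;.
$$

Since $M\Gamma\subset\Gamma$, we have for $\xi\in V$ and $\eta\in\Gamma$ that
$\langle M\xi,u^2\eta\rangle=\langle\xi,uM\eta\rangle=0$. Therefore
$M\xi=A\xi+uA'\xi$ for two endomorphisms $A,A'$ of $V$. For $\xi,\eta\in V$,
$$
  \langle A'\xi,\eta\rangle=\langle M\xi,u\eta\rangle
  =\langle\xi,M\eta\rangle=\langle\xi,A\eta\rangle\;,
$$
so that $A'=A^*$. As $M$ raises the degree by one, $AV_i\subset V_{i+1}$. By
Nakayama's lemma, an orthonormal basis of $V$ is an $\cO$-basis of $\Lambda$,
and hence a $K$-basis of $E_0$. The matrix of $M$ in this basis is $A+uA^*$.
Thus $F_A=f_0$, with $A$ of type $\gamma$. We conclude by adding to $A$ a zero
matrix of type $\alpha-\gamma$.
\qed

%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
%%%%%%%%%%%%%%%%%%%%%

\subsection{Real symmetric representations}

\begin{thm}\label{thm:main}
Let $f(t,x,y)$ be a hyperbolic form of degree $d$, and let $G\subset O(2)$ be
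the group of all orthogonal transformations of the $(x,y)$-plane which preserve
$f$. There are a real symmetric pencil $L(x,y)=xB_1+yB_2$ of size $d$ and a
continuous homomorphism $\rho:G\to O(d)/\{\pm I\}$ such that
$$
  f=\det\big(tI+L(x,y)\big)\;,\qquad
  L\big(g(x,y)\big)=\rho(g)L(x,y)\rho(g)^{-1}\quad(g\in G)\;.
$$
One can take for $\rho$ the restriction of a homomorphism on $O(2)$ which
depends only on $d$, and which lifts to $O(d)$ when $d$ is odd.
\end{thm}
\begin{proof}
Take $A$ as in Proposition \ref{prop:limit}. The map $\kappa(\xi):=J\bar\xi$ is
an antiunitary involution of $\C^d$, so $\C^d$ has an orthonormal basis which
is fixed by $\kappa$. Since $A$ is persymmetric, we have
$\kappa A\kappa=J\bar AJ=A^*$. Hence the Hermitian matrices $L_A(z)$ commute
with $\kappa$, and they are real symmetric in this basis. The unitary matrices
in \eqref{eq:rho} also commute with $\kappa$, so they become real orthogonal.
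We set $L(x,y):=L_A((x+iy)/2)$, and the two identities are those of Proposition
\ref{prop:limit}. For odd $d$, the diagonal matrix in \eqref{eq:rho} depends
only on $\mu^2$, so the signs can be dropped.
\end{proof}

\begin{remark}\ 
\begin{enumerate}
\item The theorem covers every compact subgroup of $GL_3(\R)$ which preserves
$f$ and its hyperbolicity cone. Indeed, this open cone is convex and $f$ is
hyperbolic with respect to each of its points \cite{Ga}. By averaging, the
group fixes a point of the cone and preserves an inner product, so it lies in
$O(2)$ in suitable coordinates.
\item The signs cannot be dropped in general. For $f=t^2-x^2-y^2$, the matrices
$B_1,B_2$ span the traceless symmetric matrices. An orthogonal matrix which
conjugates $L$ to $-L$ then has order $4$.
\end{enumerate}
\end{remark}

We denote by $W(A):=\{\xi^*A\xi\mid\|\xi\|=1\}$ the numerical range of $A$.
Helton and Spitkovsky \cite{HS} deduced from \cite{HV} that every numerical
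range is that of a complex symmetric matrix of the same size. The following
corollary takes the symmetries of the range into account.

\begin{cor}\label{cor:nr}
Let $Z$ be a complex $d\times d$ matrix. There is $A\in\cP_{d'}$, with
$d'\leq d$, such that $W(A)=W(Z)$ and \eqref{eq:inv} holds for all $g\in O(2)$
which preserve $W(Z)$. In particular, if $W(Z)$ is invariant under the rotation
by $2\pi/n$, then $A$ is a block cyclic weighted shift of order $n$, and if
$W(Z)$ is invariant under complex conjugation, then $A$ is real.
\end{cor}
\begin{proof}
Let $G$ be the stabilizer of $W(Z)$ in $O(2)$. The largest root of
$F_Z(t,z,\bar z)$ is $h(z)=2\max\{\operatorname{Re}(\bar zw)\mid w\in W(Z)\}$.
This function is $G$-invariant, and it determines the compact convex set
$W(Z)$. Let $f$ be the greatest common divisor, monic in $t$, of the forms
$F_Z\circ g$ with $g\in G$. It is $G$-invariant, and it is hyperbolic because
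it divides $F_Z$. The forms $(F_Z\circ g)/f$ have no common factor, hence only
finitely many common zeros in the projective plane. Since all $F_Z\circ g$
vanish at $(h(z),z,\bar z)$, so does $f$ for all but finitely many $z\in\T$,
and then for all $z$ by continuity and homogeneity. Thus $h(z)$ is the largest
root of $f(t,z,\bar z)$. We apply Proposition \ref{prop:limit} to $f$.
\end{proof}

\subsection{Representations of prescribed type}
Let $\delta:=(1,\dots,1)\in\Z^{\Z/n\Z}$. We call the vectors $\e_i+\e_{i+1}$
\emph{dominoes}.

\begin{defn}\label{def:adm}
Let $\alpha$ be a vector of non-negative integers with sum $d$. A monomial
$t^{d-a-b}u^av^b$ is \emph{$\alpha$-admissible} if $|a-b|=nk$ for an integer
$k$ and there are $\min(a,b)$ dominoes, repetitions allowed, whose sum is at
most $\alpha-k\delta$ in every coordinate.
\end{defn}

\begin{lemma}\label{lem:adm}
Let $\C^d=\bigoplus_iV_i$ with $\dim V_i=\alpha_i$. Consider the pairs of
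matrices $(A,A')$ with $AV_i\subset V_{i+1}$ and $A'V_{i+1}\subset V_i$. Every
monomial of $\det(tI-uA'-vA)$ is $\alpha$-admissible, and for a generic pair
every $\alpha$-admissible monomial occurs.
\end{lemma}
\begin{proof}
We expand the determinant in a basis adapted to the decomposition. A term which
contributes to $t^{d-a-b}u^av^b$ permutes $a+b$ basis vectors, by $b$ steps up
(taken from $A$) and $a$ steps down (taken from $A'$). Let $b_i$ be the number
of steps up from $V_i$ to $V_{i+1}$, and let $a_i$ be the number of steps down
from $V_{i+1}$ to $V_i$. Counting departures from and arrivals at $V_i$, we get
$$
  b_i+a_{i-1}=b_{i-1}+a_i\leq\alpha_i\;.
$$
So $k:=b_i-a_i$ does not depend on $i$, and $b-a=nk$. If $k\geq0$, the
inequalities say that $k\delta+\sum_ia_i(\e_i+\e_{i+1})\leq\alpha$. The case
$k\leq0$ is symmetric.

Conversely, let $t^{d-a-b}u^av^b$ be admissible, say with $b-a=nk\geq0$. Take
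the direct sum of $k$ cyclic permutation matrices of size $n$ (with $A'=0$), of
one pair of size $2$ for each domino, and of zero matrices. This gives the
determinant $(t^n-v^n)^k(t^2-uv)^at^{d-a-b}$, which contains the given
monomial. Its coefficient is thus a non-zero polynomial in $(A,A')$.
\end{proof}

\begin{thm}\label{thm:types}
Let $n\geq2$, let $\alpha=(\alpha_i)_{i\in\Z/n\Z}$ be non-negative integers
with sum $d$, and let $f\in\cH_d$. Then $f=F_A$ for a matrix $A$ of type
$\alpha$ if and only if every monomial of $f(t,u,v)$ is $\alpha$-admissible.
\end{thm}
\begin{proof}
The condition is necessary by Lemma \ref{lem:adm}, applied with $A'=A^*$.
Suppose that it holds. Then $f$ is invariant under the rotation by $2\pi/n$, so
$q:=f(t,u,1)$ is graded. Choose a generic pair $(A,A')$ as in Lemma
\ref{lem:adm} and put $q_0:=\det(tI-uA'-A)$. If $V_i$ is given degree $i$ and
$t$ acts as $A+uA'$, then $\cO^d$ is a graded lattice. So $q_0$ admits the type
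$\alpha$. Every monomial of $q$ occurs in $q_0$, hence $\nu_q\geq\nu_{q_0}$. By
Theorem \ref{thm:local}, $q$ admits the type $\alpha$, and Theorem
\ref{thm:global} gives the required matrix.
\end{proof}

For example, a hyperbolic form of degree $8$ which is invariant under the
rotation by $2\pi/6$ comes from a matrix of type $(2,1,1,2,1,1)$ if and only if
its coefficient of $u^7v$ is zero. We can also list the types which represent
all invariant forms.

\begin{cor}\label{cor:univ}
Write $d=nl+r$ with $0\leq r<n$. The following are equivalent:
\begin{enumerate}
\item Every $f\in\cH_d$ which is invariant under the rotation by $2\pi/n$ is
$F_A$ for a matrix $A$ of type $\alpha$;
\item $\alpha-l\delta$ is a sum of $\lfloor r/2\rfloor$ dominoes and, if $r$ is
odd, of one unit vector.
\end{enumerate}
\end{cor}
\begin{proof}
Call a vector \emph{tight} if it is a sum of dominoes and at most one unit
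vector. The invariant elements of $\cH_d^\circ$ form a non-empty open subset of
the space of invariant real forms monic in $t$. So one of them contains every
monomial $t^{d-a-b}u^av^b$ with $a\equiv b\pmod n$. By Theorem \ref{thm:types},
(1) holds if and only if $\alpha-k\delta$ is tight for $0\leq k\leq l$. The
case $k=l$ is (2). It implies the other cases, because adding $\delta$
preserves tightness. Indeed, for even $n$ the vector $\delta$ is a sum of
dominoes, and for odd $n$ so are $\delta-\e_i$ and $\delta+\e_i$ for every $i$.
\end{proof}

\begin{remark}
The reality statement of Corollary \ref{cor:cws} does not extend to all of
these types. Take $n=6$ and $\alpha=(2,2,1,2,2,1)$, which satisfies (2). For
small real $s\neq0$, the form
$$
  f=\prod_{j=1}^5(t^2-j\,uv)+s\,(u^6+v^6)(t^4+u^2v^2)
$$
is hyperbolic and has dihedral symmetry. Let $A$ be of type $\alpha$ and real
in an adapted orthonormal basis. Since $\alpha_2=\alpha_5=1$, the terms with
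$k=1$ in the proof of Lemma \ref{lem:adm} are exactly those which send the
basis vectors of $V_5\oplus V_0\oplus V_1$ to those of
$V_0\oplus V_1\oplus V_2$. Their sum is a product of two minors, each of the
form $v^3(ct^2+c'uv)$ with $c,c'\in\R$. This product cannot equal
$sv^6(t^4+u^2v^2)$, so $F_A\neq f$.
\end{remark}

\end{document}
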